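\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
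\newtheorem{lem}[thm]{Lemma}

\title[The range of the sharp Triebel--Lizorkin Hardy inequality]{The range of the sharp Hardy inequality in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the weighted fractional Hardy inequality for Triebel--Lizorkin seminorms with inner exponent $p$ and outer exponent $q>p$. For $p>1$ and all admissible power weights we determine, up to a constant factor, how large $q-p$ may be for the constant generated by a power function to remain sharp. We also show that the set of weights for which this constant is sharp need not be an interval, although it always is one when $p=1$.
\end{abstract}
\maketitle

\section{Introduction}
A fractional Hardy inequality bounds a singular weighted norm of a function by an integral of its differences. In scale invariant problems the best constant is usually the one obtained by testing with a power function. This paper asks when that rule is correct for the weighted \emph{Triebel--Lizorkin seminorm}, whose $q$-th power is
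$$
\cE[u]=\int_{\R^d}\left(\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}|y|^{\be}\,dy\right)^{\frac qp}|x|^{\al}\,dx .
$$
Here $d\geq1$, $0<s<1$ and $p,q\geq 1$. For $p=q$ this is a weighted Gagliardo energy. The underlying function spaces are described in \cite{DPV,PS}. The natural range of the weights, in which test functions have finite energy, is
\begin{equation}\label{range}
-d<\be<sp,\qquad -d<\al<sq-\left(1-\tfrac qp\right)d .
\end{equation}
We use the parameters
$$
A=d+\be,\qquad B=sp-\be,\qquad \de=\frac{d+\al}{q}+\frac{\be}{p}-s ,
$$
in which \eqref{range} reads $A,B>0$ and $-B<p\de<A$. Let $\cC^*$ be the largest constant $C$ for which
\begin{equation}\label{hardy}
\cE[u]\geq C\int_{\R^d}\frac{|u(x)|^q}{|x|^{sq-\al-\frac{q\be}{p}}}\,dx
\end{equation}
holds for all $u\in C_c^1(\R^d\setminus\{0\})$. The function $|x|^{-\de}$ suggests the value
\begin{equation}\label{candidate}
\cC=J^{\frac qp},\qquad J=J(\de)=\int_{\R^d}\frac{\left|1-|z|^{-\de}\right|^p}{|e_d-z|^{d+sp}}|z|^{\be}\,dz ,
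\end{equation}
where $e_d=(0,\dots,0,1)$. Kijaczko \cite[Theorem 1]{K} proved that $\cC^*=\cC$ if $q\leq p$ and $\de>-s$, and posed the case $q>p$ as an open problem.

\subsection{Hardy inequality with power weights for $p<q$}
Our first theorem extends Kijaczko's inequality beyond $q=p$ for every admissible $\de\neq 0$, in a range which is optimal up to a constant factor. Put
$$
T(\de)=(A-p\de)^3(B+p\de)^3\,\frac{\log\left(2+1/|\de|\right)}{|\de|}.
$$

\begin{thm}\label{thm1}
Let $d\geq1$, $0<s<1$, $p>1$ and $-d<\be<sp$. There are constants $0<C_1<C_2$, depending only on $d,s,p,\be$, such that the following holds for all $q>p$ and all $\al$ satisfying \eqref{range} with $\de\neq0$.
\begin{enumerate}
\item If $q\leq p+C_1T(\de)$, then \eqref{hardy} holds with the constant $\cC$, and this constant is sharp. One may take $u\in C_c^1(\R^d)$ if $\de>0$, and $u\in C_c^1(\R^d\setminus\{0\})$ if $\de<0$.
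\item If $q\geq p+C_2T(\de)$, then \eqref{hardy} with the constant $\cC$ fails for some radial function $u\in C_c^1(\R^d\setminus\{0\})$.
\end{enumerate}
\end{thm}

At $\de=0$ both $\cC$ and $\cC^*$ vanish. For fixed $d,s,p,q,\be$ define the \emph{sharpness set}
$$
\Sigma=\left\{\de\in(-B/p,A/p)\colon \cC^*=\cC\right\}.
$$
Theorem \ref{thm1} describes it in two limits. As $q\downarrow p$, it fills the admissible interval except for two layers at the endpoints, whose width has the exact order $(q-p)^{1/3}$. As $q\to\infty$, it lies between two intervals centred at $0$, both of length comparable to $(\log q)/q$.

For $p=q$ the sharp constant goes back to Herbst \cite{H} when $p=2$, and to Frank and Seiringer \cite{FS} for general $p$. The two-weight version is due to Dyda and Kijaczko \cite{DK}.

The closest earlier work for $p<q$ is that of Cao, Jin, Tang and Zhu \cite[Theorems 1.1--1.3]{CJTZ}, who assume $d\geq2$ and $p>1$. With $D=A-B\neq0$, they prove that $\Sigma$ contains the one-sided interval
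\begin{equation}\label{CJTZ}
0\leq\de\sgn D\leq\frac{|D|}{p+n_{p,q}}+\eta .
\end{equation}
Here $\eta>0$ is not quantified, and $n_{p,q}\geq1$ is explicit: it equals $1$ for $2\leq q\leq2p$ and $q-p$ for $q>2p$. For $D=0$ they obtain an unquantified neighbourhood of $0$. They also show that $\cC^*<\cC$ sufficiently close to the endpoints, so that Kijaczko's question has a negative answer in general. Theorem \ref{thm1} covers the side $\de D<0$, where their theorems give no sharpness, and the case $d=1$. It also gives matching quantitative bounds for sharpness and for its loss. Since $C_1$ is not explicit, it does not supersede \eqref{CJTZ} for intermediate values of $q$.

\subsection{The shape of the sharpness set}
The set $\Sigma$ contains a neighbourhood of $0$ and misses neighbourhoods of the endpoints. It is therefore natural to expect a single transition on each side of $0$. The first transition is introduced in \cite[Theorem 1.3]{CJTZ}, but that theorem does not decide whether sharpness can return afterwards. Our second result shows that it can.

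\begin{thm}\label{thm2}
There is an absolute constant $p_0$ with the following property. Let $d\geq2$, $p\geq p_0$ and $q=2p$. For every $s$ sufficiently close to $1$ there exist $\be\in(-d,sp)$ and $0<\de_1<\de_2<A/p$ such that $\de_1\notin\Sigma$ and $\de_2\in\Sigma$. In particular, $\Sigma$ is not an interval.
\end{thm}

In this example $D<0$. For $p=1$ the phenomenon cannot occur.

\begin{thm}\label{thm3}
Let $d\geq1$, $0<s<1$, $p=1<q$ and $-d<\be<s$. Then $\cC^{1/q}-(\cC^*)^{1/q}$ is a nonnegative function of $\de$, nonincreasing on $(-B,0]$ and nondecreasing on $[0,A)$. In particular, $\Sigma$ is an interval containing $0$.
\end{thm}

\subsection{The unweighted case and the endpoints}
Without weights, sharpness may change at least three times as $q$ increases.

\begin{cor}\label{cor}
Let $d\geq2$, $p>1$, $\al=\be=0$, and let $s$ be sufficiently small. There is $\eta\in(0,s)$ such that $\cC^*=\cC$ for $p<q\leq p+\eta$ and for $p+1\leq q\leq \frac ds+\eta$, whereas $\cC^*<\cC$ for $q=p+s$ and for all large $q$.
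\end{cor}

The range $p+1\leq q\leq d/s$ in this statement comes from \eqref{CJTZ}. Our last result gives the order of the true constant near the endpoints.

\begin{thm}\label{thm4}
Let $d\geq1$, $0<s<1$, $1\leq p<q$, $-d<\be<sp$ and $\nu=\frac{sq}{sq+d(q/p-1)}$. There is $C=C(d,s,p,q,\be)>0$ such that $\cC^*\geq C\ep^{-\nu}$ whenever $\ep=\min\{A-p\de,B+p\de\}>0$ is sufficiently small.
\end{thm}

This matches the upper bound $\cC^*=O(\ep^{-\nu})$, proved for $d\geq2$ and $p>1$ in \cite[Theorem 1.3]{CJTZ}. We do not find the exact boundary of $\Sigma$ or the exact value of $\cC^*$ outside $\Sigma$, and we do not treat half-spaces.

Several of our tools are borrowed. The ground state substitution and the discrete Picone inequality come from \cite{FS,BF}, and Bregman divergences were applied to Hardy inequalities in \cite{BJLP}. From \cite{CJTZ} we take the pairing of opposite jumps and the control of long jumps by a quadratic energy of the $q/2$-th power of the function. The main new point is the choice of the function at which the outer power $q/p$ is linearized. Depending on the regime, it is an average or an envelope of the test function.\\

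\noindent\textbf{Notation}. We write $a\lesssim b$ if $a\leq Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $d,s,p,\be$. In particular, they do not depend on $q$, $\de$ or the function. We put $r=q/p$ and $\omega_{d-1}=|\mathbb{S}^{d-1}|$, and $\langle\cdot\rangle_E$ is the mean over a set $E$. For $t>1$, $z\in\R$ and $w\geq0$, the Bregman divergence is
$$
\cB_t(z,w)=|z|^t-w^t-tw^{t-1}(z-w)\geq0 .
$$

\section{Proofs}
Throughout, $1\leq p<q$. We first put the problem in a translation invariant form and prove three lemmas.

Let $\G=\R\times O(d)$, with the product of Lebesgue measure and the Haar measure of mass $\omega_{d-1}$. We write $x=(t,R)$, $\ga=(h,S)$ and $x\ga=(t+h,RS)$. Integrals and norms are over $\G$ unless indicated. Put
$$
f(t,R)=e^{\de t}u(e^tRe_d),\qquad k(\ga)=\frac{e^{Ah}}{|e_d-e^hSe_d|^{d+sp}} .
$$
In polar coordinates, the integral on the right of \eqref{hardy} is $\|f\|_q^q$, and
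\begin{equation}\label{group}
\cE[u]=\int\left(\int\left|f(x)-e^{-\de h}f(x\ga)\right|^pk(\ga)\,d\ga\right)^rdx,\qquad J=\int\left|1-e^{-\de h}\right|^pk(\ga)\,d\ga .
\end{equation}
The reflection $t\mapsto-t$ replaces $(A,B,\de)$ by $(B,A,-\de)$. If $\de=0$ and $f=f(t)$, Minkowski's inequality gives $\cE[u]^{1/q}\lesssim\|f'\|_q$, so $\cC^*=0$. Hence we assume from now on that
$$
\de>0,\qquad \ep=A-p\de>0 .
$$

Let $P(d\ga)=J^{-1}|1-e^{-\de h}|^pk(\ga)\,d\ga$. This is a probability measure, with expectation $\E$ and variance $\Var$. We abbreviate
$$
U=f(x),\quad V=f(x\ga),\quad c=\frac1{e^{\de h}-1},\quad Df=U+c(U-V),\quad F=F[f]=\left(\E|Df|^p\right)^{\frac1p}.
$$
Then $\cE[u]=\cC\|F\|_q^q$, so \eqref{hardy} with the constant $\cC$ is the inequality
\begin{equation}\label{goal}
\int F^q\,dx\geq\int |f|^q\,dx .
\end{equation}
Note that $c>0$ for $h>0$, that $c<-1$ for $h<0$, and that $\frac12\leq|\de hc|\leq2$ if $\de|h|\leq1$.

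We have $k\approx e^{Ah}$ for $h\leq-1$ and $k\approx e^{-Bh}$ for $h\geq1$. It follows that $J\approx\de^p/\ep$ and
\begin{equation}\label{density}
\frac{P(d\ga)}{d\ga}\approx\ep\min\left\{|h|,\tfrac1\de\right\}^p\times
\begin{cases}
e^{-\ep|h|},&h\leq-1,\\
k(\ga),&|h|\leq1,\\
e^{-Bh},&h\geq1.
\end{cases}
\end{equation}
The \emph{reversal} $(x,\ga)\mapsto(x\ga,\ga^{-1})$ exchanges $U$ and $V$. Since $k(\ga^{-1})=e^{(B-A)h}k(\ga)$, it changes the measure $dx\,P(d\ga)$ by a factor between $e^{-(d+p)|h|}$ and $e^{(d+p)|h|}$.

For a function $\zeta=\zeta(t)$ we have the product rule
\begin{equation}\label{product}
D(\zeta f)=\zeta(t)Df+cV\big(\zeta(t)-\zeta(t+h)\big).
\end{equation}
In particular, if $f$ is bounded and $0<2p\la\leq\min\{B,\ep\}$, then
\begin{equation}\label{cut}
F\big[e^{-\la|t|}f\big]\leq e^{-\la|t|}\big(F[f]+L_0\la\|f\|_\infty\big),\qquad L_0^p=\E\left[|hc|^pe^{\min\{B,\ep\}|h|/2}\right]<\infty .
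\end{equation}
If $f=f(t)$, Minkowski's inequality gives $\|F\|_q\leq\|f\|_q+L_0\|f'\|_q$. By density, every $f\in W^{1,q}(\R)$ may therefore be used as a radial test function.

\begin{lem}\label{waves}
We always have $\cC^*\leq\cC$. Moreover, \eqref{goal} fails for a radial function if
\begin{equation}\label{unstable}
(q-p)\Var(hc)>(q-1)\,\E\left[h^2c(1+c)\right].
\end{equation}
\end{lem}
\begin{proof}
Let $f=f(t)$ be smooth, positive and periodic. Letting $\la\to0$ in \eqref{cut} gives $\cC^*/\cC\leq\langle F^q\rangle/\langle f^q\rangle$, with means over a period. The choice $f=1$ proves the first claim.

Now take $f=1+\eta\cos(\xi t)$ with $\xi\neq0$. Then $Df=1+\eta\operatorname{Re}(e^{i\xi t}Z)$, where $Z=1+c(1-e^{i\xi h})$ is bounded. Taylor's formula gives
$$
\langle F^q\rangle=1+\frac{q\eta^2}4\Big((p-1)\E|Z|^2+(q-p)|\E Z|^2\Big)+o(\eta^2),\qquad
\langle f^q\rangle=1+\frac{q\eta^2}4(q-1)+o(\eta^2).
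$$
Since $|Z|^2-1=c(1+c)|1-e^{i\xi h}|^2$, the coefficient of $q\eta^2/4$ in the difference is
$$
(q-1)\,\E\left[c(1+c)|1-e^{i\xi h}|^2\right]-(q-p)\,\E|Z-\E Z|^2 .
$$
Divide by $\xi^2$ and let $\xi\to0$. By dominated convergence and \eqref{unstable}, the limit is negative.
\end{proof}

In the proofs of lower bounds we replace $u$ by $|u|$, so that $f\geq0$ is Lipschitz and compactly supported. Then $\E\|Df\|_q^p<\infty$. This gives $F\in L^q$ and justifies the changes in the order of integration below.

For the next two lemmas let $p>1$. By convexity, for every $v\geq0$,
\begin{equation}\label{tangent}
F^q\geq rv^{q-p}F^p-(r-1)v^q=v^q+rv^{q-p}\,\E\,\cB_p(Df,v)+qv^{q-1}(\E Df-v).
\end{equation}
Define
$$
I=rU^{q-p}\cB_p(Df,U),\qquad W=I+c\,\cB_q(V,U)=r\left(U^{q-p}|Df|^p-U^q\right)-c\left(U^q-V^q\right).
$$
For each $\ga$ we have $\int U^q\,dx=\int V^q\,dx$, and so
\begin{equation}\label{W}
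r\int\left(U^{q-p}|Df|^p-U^q\right)dx=\int W\,dx .
\end{equation}
We also put $M=\max\{U,V\}$, $\tau=|U-V|/M$ (with $\tau=0$ if $M=0$), and
$$
g=f^{q/2},\qquad H=\big(g(x)-g(x\ga)\big)^2,\qquad n(\ga)^2=\int H\,dx,\qquad \cH=\sup_{|h|\leq1}n(\ga)^2 .
$$
The function $n$ satisfies $n(\ga^{-1})=n(\ga)$ and $n(\ga\ga')\leq n(\ga)+n(\ga')$. Hence, for $0<\ell\leq1$,
\begin{equation}\label{chain}
n(\ga)^2\leq(1+|h|)^2\,\cH,\qquad \cH\leq C_{d,\ell}\int_{\ell/2\leq h\leq\ell}n(\ga)^2\,d\ga .
\end{equation}
For the second bound, take $|h|\leq\ell/4$ and average $n(\ga)\leq n(\ga\ga')+n(\ga')$ over those $\ga'$ for which both $\ga'$ and $\ga\ga'$ lie in the domain of integration. Then iterate.

We will use the standard estimates
\begin{gather}
\cB_p(1+z,1)\approx z^2(1+|z|)^{p-2},\qquad z\in\R,\label{Bp}\\
\cB_q(z,w)\geq\max\left\{\big(z^{q/2}-w^{q/2}\big)^2,\ \tfrac q2w^{q-2}(z-w)^2\right\},\qquad z,w\geq0,\ q\geq2.\label{Bq}
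\end{gather}
The constants in \eqref{Bp} depend only on $p$. Estimate \eqref{Bq} is Bernoulli's inequality with exponent $q/2$, applied to $z/w$ and to $(z/w)^2$.

\begin{lem}\label{elementary}
The following hold with absolute constants.
\begin{enumerate}
\item $H\approx M^q\min\{1,q\tau\}^2$ and $\cB_q(V,U)\leq M^qq\tau\min\{1,q\tau\}\lesssim(1+q\tau)H$.
\item $W\gtrsim-(q+|c|)H$, and $W\geq I\geq0$ if $h>0$.
\item If $h<0$, then $|Df|^p\geq U^p+|c|(V^p-U^p)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $1-(1-\tau)^{q/2}\approx\min\{1,q\tau\}$ and
$$
\cB_q(V,U)+\cB_q(U,V)=q(U^{q-1}-V^{q-1})(U-V).
$$
For (2), if $q\tau\leq1$, then $W\geq-|c|\cB_q(V,U)\gtrsim-|c|H$. Otherwise $W\geq-(r+|c|)M^q$ and $M^q\lesssim H$. The assertion for $h>0$ holds because $c>0$. Part (3) follows from the convexity of $|\cdot|^p$, since $V=|c|^{-1}Df+(1-|c|^{-1})U$.
\end{proof}

\begin{lem}\label{short}
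Let $\theta=\min\{1,p-1\}$, $0<\ell\leq1$ and $2q\de\ell\leq1$. Put $\cI_\ell=\E\big[\ind_{|h|\leq\ell}\int I\,dx\big]$. Then
\begin{equation}\label{short1}
\E\left[\ind_{|h|\leq\ell}\,|c|\int\big(\cB_q(V,U)+H\big)\,dx\right]\leq C_{d,p}\,(q\de\ell)^\theta\,\cI_\ell .
\end{equation}
Consequently $\ep\cH\lesssim\de(q\de)^\theta\cI_\ell$, with a constant that may also depend on $\ell$.
\end{lem}
\begin{proof}
By Lemma \ref{elementary}(1), the integrand on the left is at most a constant times $|c|M^qq\tau\min\{1,q\tau\}$. By reversal, it suffices to integrate this expression over $\{U>V\}$. Put $\xi=|c|\tau$, so that $q\tau\leq2q\de\ell\xi$. For $U>V$, \eqref{Bp} gives
$$
|c|M^qq\tau\min\{1,q\tau\}\leq(2q\de\ell)^\theta\, qU^q\xi\min\{\xi,\xi^\theta\}\leq C_p(q\de\ell)^\theta I .
$$
This proves \eqref{short1}. The last claim follows from \eqref{chain} and \eqref{density}.
\end{proof}

Finally, let $Q_j=[j,j+1]\times O(d)$ for $j\in\mathbb{Z}$. The cell $Q_0$ corresponds to the annulus $\Om=\{1\leq|X|\leq e\}$, and $F$ depends only on the point $X=e^tRe_d$. Let $\Om_\rho$ be the intersection of $\Om$ with a ball of radius $\rho\leq6$ centred in $\Om$. Then $|\Om_\rho|\approx\rho^d$, and for all $p\geq1$ Jensen's inequality gives
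\begin{equation}\label{local}
\left|u(X)-\langle u\rangle_{\Om_\rho}\right|\lesssim\rho^sJ^{1/p}F(X),\qquad X\in\Om_\rho .
\end{equation}
Estimates for $f$ on $Q_0$ carry over to every $Q_j$ by translation.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
By Lemma \ref{waves}, the task is to prove \eqref{goal}. We treat three regimes, in which $\kappa_1,\kappa_2,\de_0,\kappa_3$ are small positive constants, chosen in this order.

\medskip\noindent\emph{Case 1: $q\de\leq\kappa_1$.}
We may assume $\ep\geq A/2$, so that $\E(1+|h|)^2\lesssim1$. Apply \eqref{tangent} with $v=f$, and then \eqref{W}. For $|h|\leq1$ use Lemma \ref{short}. For $|h|>1$ use Lemma \ref{elementary}(2) and \eqref{chain}, noting that $q+|c|\lesssim1/\de$ there. We get
$$
\int(F^q-f^q)\,dx\geq\E\int W\,dx\geq\left(1-C(q\de)^\theta\right)\cI_1-C\de^{-1}\cH\geq\left(1-C'(q\de)^\theta\right)\cI_1 .
$$
This is nonnegative if $\kappa_1$ is small.

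\medskip\noindent\emph{Case 2: $\de\leq\de_0$ and $\kappa_1\leq q\de\leq\kappa_2\log(1/\de)$.}
If $\de_0$ is small, then $\ep\geq A/2$ and $q\geq2d/s>2$.

We linearize at an average of $f$. Define a probability measure $K$ on $\G$ as the law of $(z,S)$, where $h$ is drawn from $P$, then $z$ is drawn between $0$ and $h$ with density proportional to $e^{-\de z}$, and $S$ is independent and uniform. By \eqref{density}, $\E_K(1+|h|)^3\lesssim1$. Put $v=\E_KV$, which is a function of $t$ belonging to $W^{1,q}(\R)$.

Let $\bar f(t)$ be the mean of $f(t,\cdot)$ over $O(d)$. The mean of $Df$ over $R\in O(d)$ equals
$$
\frac{\bar f(t)-e^{-\de h}\bar f(t+h)}{1-e^{-\de h}}=\int_0^h\left(\bar f-\de^{-1}\bar f'\right)(t+z)\,\frac{\de e^{-\de z}}{1-e^{-\de h}}\,dz .
$$
Thus the mean of $\E Df$ is $v-v'/\de$, and so $\int v^{q-1}(\E Df-v)\,dx=0$. Using \eqref{tangent} and $F\geq\E Df$, we obtain
\begin{equation}\label{gain}
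\cG:=\int(F^q-v^q)\,dx\geq\max\left\{r\int v^{q-p}\,\E\,\cB_p(Df,v)\,dx,\ \int\cB_q(F,v)\,dx\right\}.
\end{equation}
Further, let
\begin{equation}\label{loss}
\cS:=\E_K\int\cB_q(V,U)\,dx=\int(f^q-v^q)\,dx+\int\cB_q(v,f)\,dx .
\end{equation}
Both terms on the right are nonnegative, so it suffices to prove $\cS\leq\cG$. By \eqref{Bq},
$$
\cR:=\int\left(F^{q/2}-g\right)^2dx\leq2(\cG+\cS).
$$

Call a pair $(x,\ga)$ \emph{exceptional} if $\tau>L\de(1+|h|)$, where $L$ is a large constant. We claim that, for every $\ga$,
\begin{equation}\label{exceptional}
\int M^q\,\ind_{\mathrm{exc}}\,dx\lesssim(1+|h|)\left(\tfrac23\right)^q\cR .
\end{equation}
Put $F_j=\langle F^q\rangle_{Q_j}^{1/q}$. By \eqref{local} and H\"older's inequality, the mean oscillation of $u$ on $\Om_\rho$ is at most $C\de\rho^{s/2}F_0$. Summing over dyadic $\rho$, as in the proof of Morrey's inequality, gives
$$
\max_{Q_j}f\leq e^\de\min_{Q_j}f+C\de F_j .
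$$
Call $Q_j$ \emph{wild} if $F_j>2\max_{Q_j}f$. On a wild cell, $F_j^q\leq4\langle(F^{q/2}-g)^2\rangle_{Q_j}$. On any other cell, $\max f\leq e^{C'\de}\min f$.

Given an exceptional pair, join the point where $f=M$ to the other point by at most $|h|+2$ consecutive cells. If $L\geq2C'$, one of these cells must be wild. Let $Q_j$ be the first one. Since $L\de(1+|h|)<\tau\leq1$, for large $L$ we have
$$
M\leq e^{2C'/L}\max_{Q_j}f\leq\tfrac23F_j .
$$
Here $|j-t|\leq|h|+1$, so integration in $x$ proves \eqref{exceptional}.

Let $E$ be the set of those $x$ for which the exceptional $\ga$ have $K$-measure greater than $\de$. By \eqref{exceptional},
\begin{equation}\label{badset}
\int_EU^q\,dx\lesssim\de^{-1}\left(\tfrac23\right)^q\cR .
\end{equation}
Outside $E$ we have $U-v\leq\E_K(U-V)_+\leq U\,\E_K\tau\lesssim\de U$.

Now let $\frac12\leq h\leq1$, and suppose that $(x,\ga)$ is not exceptional. Then $M\leq e^{C\de}U$ and $|Df|\lesssim U$. If in addition $x\notin E$, then $U\leq e^{C\de}v$, and \eqref{Bp} gives $v^{q-2}(Df-v)^2\lesssim v^{q-p}\cB_p(Df,v)$. Since $|U-V|\lesssim\de(|Df-v|+|v-U|)$, it follows from \eqref{Bq} that
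$$
H\lesssim q^2M^{q-2}(U-V)^2\lesssim q\de^2e^{Cq\de}\left(rv^{q-p}\cB_p(Df,v)+\cB_q(v,U)\right).
$$
If $x\in E$, we use instead $H\leq e^{Cq\de}U^q$. For exceptional pairs we use $H\leq M^q$. Together with \eqref{chain} and \eqref{gain}--\eqref{badset}, these bounds give
$$
\cH\lesssim e^{Cq\de}\left(q\de^2+\de^{-1}\left(\tfrac23\right)^q\right)(\cG+\cS).
$$
On the other hand, Lemma \ref{elementary}(1), \eqref{chain} and \eqref{exceptional} give
$$
\cS\lesssim(1+q\de)\cH+q\left(\tfrac23\right)^q\cR .
$$
Since $q\geq\kappa_1/\de$, we have $(q+\de^{-1})(2/3)^q\lesssim\de$. Hence $\cS\leq C\de e^{Cq\de}(\cG+\cS)$, with $C$ independent of $\kappa_2$ and of small $\de_0$. Take $\kappa_2=1/(2C)$ and $C\sqrt{\de_0}\leq\frac12$. Then $\cS\leq\cG$, as required.

\medskip\noindent\emph{Case 3: $\de\geq\de_0$ and $q-p\leq\kappa_3\ep^3$.}
We may assume $r\leq2$. By Lemmas \ref{elementary}(2) and \ref{short}, we can fix a small constant $\ell$ such that
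\begin{equation}\label{case3}
\E\left[\ind_{h\geq-\ell}\int W\,dx\right]\geq\tfrac12\cI_\ell,\qquad \ep\cH\lesssim\cI_\ell .
\end{equation}
This time we linearize at an envelope of $f$. Put
$$
a_j=\langle g^2\rangle_{Q_j}^{1/2},\qquad a_j^*=a_j+\sum_{l\geq0}e^{-\ep l}\,|a_{j-l}-a_{j-l-1}| ,
$$
and regard $a$ and $a^*$ as functions which are constant on the cells. Then $a_{j-l}\leq e^{\ep l}a_j^*$ for $l\geq0$. The triangle inequality and Young's convolution inequality give
$$
\|g-a\|_2^2+\sum_j(a_j-a_{j-1})^2\lesssim\cH,\qquad \|a^*-g\|_2^2\lesssim\ep^{-2}\cH .
$$
Define $v\geq f$ by $v^{q/2}=\max\{g,a^*/2\}$. On $\{v>f\}$ we have $v^{q/2}\leq a^*-g$, so
\begin{equation}\label{envelope}
\int_{v>f}v^q\,dx\lesssim\ep^{-2}\cH .
\end{equation}
By \eqref{tangent},
$$
F^q-f^q\geq r\,\E\left[v^{q-p}|Df|^p-U^q\right]-(r-1)(v^q-U^q).
$$
For $h\geq-\ell$ we replace $v$ by $U$ under the expectation and use \eqref{W} and \eqref{case3}. For $h<-\ell$ we have $1<|c|\lesssim1$. Lemma \ref{elementary}(3) and Young's inequality $rv^{q-p}U^p\leq U^q+(r-1)v^q$ then give
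$$
r\left(v^{q-p}|Df|^p-U^q\right)\geq|c|(V^q-U^q)-|c|\,\cB_r(V^p,v^p).
$$
Therefore
\begin{equation}\label{case3b}
\int(F^q-f^q)\,dx\geq\tfrac12\cI_\ell-C(r-1)\ep^{-2}\cH-C\,\E\left[\ind_{h<0}\int\cB_r(V^p,v^p)\,dx\right].
\end{equation}

Let $h<0$ and $z=(V/v)^q$. (If $v=0$, then $V=0$ and there is nothing to estimate.) From $z^{1/r}\geq z\left(1-(1-\frac1r)\log z\right)$ we get
$$
\cB_r(V^p,v^p)\leq(r-1)v^q(z\log z-z+1)\lesssim(r-1)(1+\log_+z)\left(V^{q/2}-v^{q/2}\right)^2 .
$$
Since $a(x\ga)\leq2e^{\ep(1+|h|)}v(x)^{q/2}$, the right-hand side is at most a constant times
$$
(r-1)\left[(1+\ep|h|)\left(V^{q/2}-v^{q/2}\right)^2+\left(g^2\log_+\frac g{4a}\right)(x\ga)\right].
$$
By \eqref{density}, $\E(1+\ep|h|)^3\lesssim1$. Hence \eqref{chain} and \eqref{envelope} show that
\begin{equation}\label{case3c}
\E\left[\ind_{h<0}\int\cB_r(V^p,v^p)\,dx\right]\lesssim(r-1)\left(\ep^{-2}\cH+\int g^2\log_+\frac g{4a}\,dx\right).
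\end{equation}

To bound the last integral we use the Sobolev embedding $W^{s,p}(\Om)\subset L^{p\si}(\Om)$, which holds for some $\si>1$; see \cite[Proposition 2.1 and Theorem 6.7]{DPV}. On $Q_j$ put $\Psi=\big(f^r-(2a_j)^{2/p}\big)_+$. If $x,x\ga\in Q_j$ and $U>V$, then \eqref{Bp} gives
$$
|c|^p|\Psi(x)-\Psi(x\ga)|^p\lesssim U^q|c\tau|^p\,\ind_{g>2a}(x)\lesssim I+(g-a)^2(x).
$$
For $|h|\leq\ell$ we have $k(\ga)\,d\ga\approx\ep^{-1}|c|^pP(d\ga)$. The pairs with $|h|>\ell$ contribute at most $C\|\Psi\|_{L^p(Q_j)}^p$ to the Gagliardo energy of $\Psi$, and $\Psi^p\lesssim(g-a)^2$. Thus
$$
\|\Psi\|_{L^{p\si}(Q_j)}^p\lesssim\ep^{-1}\int_{Q_j}\Big(\E\big[\ind_{|h|\leq\ell}\,I\big]+(g-a)^2\Big)\,dx .
$$
Moreover $g^2\log_+\frac g{4a}\lesssim\Psi^p(g/a)^{2(1-1/\si)}$, and $\langle(g/a)^2\rangle_{Q_j}=1$ unless $g=0$ on $Q_j$. H\"older's inequality on each cell gives
$$
\int g^2\log_+\frac g{4a}\,dx\lesssim\ep^{-1}(\cI_\ell+\cH).
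$$
Combining this with \eqref{case3}, \eqref{case3b} and \eqref{case3c}, we obtain
$$
\int(F^q-f^q)\,dx\geq\left(\tfrac12-C(r-1)\ep^{-3}\right)\cI_\ell ,
$$
which is nonnegative if $\kappa_3$ is small.

\medskip
We have $T(\de)\approx\de^{-1}\log(1/\de)$ for $\de\leq\de_0$, and $T(\de)\approx\ep^3$ for $\de\geq\de_0$. We may also assume that $2p\de_0\leq\kappa_2\log(1/\de_0)$. So the three cases cover $q\leq p+C_1T(\de)$ if $C_1$ is small.

It remains to allow $u\in C_c^1(\R^d)$ when $\de>0$. In that case $f\in L^q$. Let $0\leq\zeta\leq1$ be a smooth cutoff function equal to $1$ near $0$. By \eqref{product} and Minkowski's inequality, $\|F[\zeta(t/j)f]\|_q\leq\|F\|_q+O(1/j)$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Suppose first that $\ep\leq\ep_0$, where $\ep_0$ is a small constant. Then $\de\approx1$. Since $c(1+c)=\big(2\sinh(\de h/2)\big)^{-2}$, \eqref{density} gives $\E[h^2c(1+c)]\lesssim\ep$. For $h<0$ we have $|h|\leq hc\leq|h|+1/\de$, and the events $\ep h\in[-2,-1]$ and $\ep h\in[-5,-4]$ both have probability comparable to $1$. So $\Var(hc)\gtrsim\ep^{-2}$. Hence \eqref{unstable} holds if $q-p>C\ep^3(q-1)$. If $C\ep_0^3\leq\frac12$, this follows from $q-p>2C(p-1)\ep^3$, and Lemma \ref{waves} applies.

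Now let $\ep\geq\ep_0$, so that $J\approx\de^p$ and $L_0\lesssim1/\de$. For a function $\varphi$ on $\R$ put
$$
\mathcal A\varphi(t)=\int|\varphi(t)-\varphi(t+h)|^pk(\ga)\,d\ga .
$$
Let $w(t)=e^{-\de t}$, so that $\mathcal Aw=Jw^p$. Define
$$
w_0=\min\{w,1\},\qquad \chi(t)=\min\{t,1-t\}_+,\qquad \varphi=w_0+\kappa\de\chi .
$$
We claim that $\mathcal A\varphi\leq\mathcal Aw$ everywhere if $\kappa$ is a small constant.

Let $t\leq2$. No difference of $w_0$ exceeds the corresponding difference of $w$. For $-4\leq h\leq-3$, a set of $P$-measure comparable to $1$, convexity of $w$ gives
$$
|w_0(t)-w_0(t+h)|\leq\tfrac23|w(t)-w(t+h)|.
$$
Thus $\mathcal Aw_0(t)\leq(1-\kappa')\mathcal Aw(t)$ for a constant $\kappa'>0$. Also $\mathcal A(\de\chi)(t)\lesssim\de^p\lesssim\mathcal Aw(t)$. The claim follows from Minkowski's inequality.

Let $t>2$, and put $\Delta=1-w(t)\gtrsim\de$. The $p$-th power in $\mathcal A\varphi(t)$ exceeds the one in $\mathcal Aw(t)$ only if $t+h\in[0,1]$, and then by at most $C\kappa\de\Delta^{p-1}$. If $t+h\in[-2,-1]$, it is smaller by at least $\de\Delta^{p-1}$. On both sets $k\approx e^{-At}$, and the claim follows.

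The function $f=\varphi/w$ is Lipschitz and satisfies $\|f\|_\infty\lesssim1$ and $F[f]\leq1$. Yet $f\geq1+\kappa\de/4$ on $[\frac14,\frac34]$. Put $f_1=e^{-\de|t|/q}f$. For large $q$, \eqref{cut} gives
$$
\int F[f_1]^q\,dx\lesssim\left(1+\frac Cq\right)^q\int_{\R} e^{-\de|t|}\,dt\lesssim\frac1\de,\qquad \int f_1^q\,dx\gtrsim\left(1+\frac{\kappa\de}4\right)^q .
$$
So \eqref{goal} fails for $f_1$ once $q\geq C\de^{-1}\log(2+1/\de)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We choose the parameters so that $P$ consists of very short jumps and of long jumps of almost constant length. An even mixture of the two violates \eqref{goal}. A slight increase of $\de$ makes the long jumps dominant, and this restores the inequality. In this proof $C$ denotes absolute constants, while $\lesssim$ may depend on $d$ and $p$. The symbol $o(1)$ refers to $s\to1$ with $d,p$ fixed, and is uniform in $f$.

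\medskip\noindent\emph{Step 1: the parameters.}
Let $\Lambda=(1-e^{-5})^{-1}$, $m_0=(1+\Lambda)/2$ and $\rho=e^{1/\Lambda}(1-1/\Lambda)<1$. Since $m_0>1$, we can fix $\si\in(\frac12,1)$ with
$$
\kappa:=(2\si-1)m_0-\si^2>0 .
$$
Fix an integer $j_0\geq1$ so large that $\pi_*=\rho^{j_0}/(1+\rho^{j_0})$ satisfies $(1-\pi_*)\Lambda>m_0$ and $3\pi_*/\kappa<(1-\si)/2$. Put $\la_1=\Lambda p$ and $\la_2=\Lambda p-j_0$. Both exceed $p$ when $p$ is large. For $\la>p$ let
$$
\Xi(\la)=\la^{p+1}\int_0^\infty(e^y-1)^pe^{-\la y}\,dy=\la^{p+1}\frac{\Gamma(\la-p)\Gamma(p+1)}{\Gamma(\la+1)} .
$$
We have $\Xi(\la)/\Xi(\la-1)=\left(\frac{\la}{\la-1}\right)^{p+1}\frac{\la-p-1}{\la}$, so $\Xi(\la_1)/\Xi(\la_2)\to\rho^{j_0}$ as $p\to\infty$. For $s\geq\frac12$ put
$$
\Theta_s=\int_{|h|\leq1}\frac{|h|^p\,d\ga}{|e_d-e^hSe_d|^{d+sp}}\approx\frac1{1-s}.
$$
Define $A$, and hence $\be=A-d$, by $\Theta_sA^{p+1}=\omega_{d-1}\Xi(\la_1)$. Let $\de_i=A/\la_i$. Then $A$ and $\de_i$ tend to $0$ as $s\to1$.

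Let $(\de,\la)$ be either pair $(\de_i,\la_i)$. The regions $h>1$, $|h|\leq1$ and $h<-1$ contribute to $J$, respectively,
$$
O(\de^p),\qquad(1+o(1))\,\de^p\,\Theta_s,\qquad(1+o(1))\,\omega_{d-1}\de^{-1}\la^{-p-1}\Xi(\la).
$$
For the last one, substitute $y=-\de h$ and use dominated convergence. Thus $\pi_0=P(h\geq-1)$ satisfies
$$
\frac{\pi_0}{1-\pi_0}=\frac{\Xi(\la_1)}{\Xi(\la)}+o(1).
$$
Also $P(|h|\leq\ell)=\pi_0+o(1)$ for every fixed $\ell\in(0,1]$, because the part of $\Theta_s$ with $|h|>\ell$ stays bounded. Conditionally on $h<-1$, the law of $e^{\de h}$ converges to the Beta$(\la-p,p+1)$ distribution. As $p\to\infty$, this distribution concentrates at $1-1/\Lambda=e^{-5}$.

\medskip\noindent\emph{Step 2: $\de_1\notin\Sigma$.}
Let $s\to1$ and then $p\to\infty$. The law of $\de hc=\de h/(e^{\de h}-1)$ converges weakly to the uniform law on the two points $1$ and $5\Lambda$. The variance is lower semicontinuous under weak convergence, so $\Var(\de hc)>4$ for large $p$ and $s$ close to $1$. Since $\de^2h^2c(1+c)\leq1$ and $q=2p$, condition \eqref{unstable} holds.

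\medskip\noindent\emph{Step 3: a lower bound at $\de=\de_2$.}
Put $m=\E[\ind_{h<-1}|c|]$, and let $\mu=m^{-1}\ind_{h<-1}|c|\,P$, a probability measure. The substitution from Step 1 gives $m=(1-\pi_0)\la_2/p+o(1)$. It also shows that $\Var_\mu(\de h)$ tends to the variance of the logarithm of a Beta$(\la_2-p,p)$ variable. That variance is $(\log\Gamma)''(\la_2-p)-(\log\Gamma)''(\la_2)$. So, for large $p$ and $s$ close to $1$,
\begin{equation}\label{parameters}
m_0\leq m\leq2,\qquad\frac{\pi_*}2\leq\pi_0\leq\frac{\kappa(1-\si)}6,\qquad\Var_\mu(\de h)\leq\frac Cp .
\end{equation}

Now $r=2$ and $g=f^p$. Define
$$
w=\E_\mu V^p,\qquad \eta=w-g,\qquad b=\E\left[\ind_{h\geq-1}\left(|Df|^p-g\right)\right],\qquad \iota=\E\left[\ind_{h\geq-1}I\right],
$$
and let $\cI=\int\iota\,dx$ and $\cV=\|g\|_2^2-\|w\|_2^2\geq0$. By Lemma \ref{elementary}(3), $F^p\geq g+b+m\eta$. Apply \eqref{tangent} with $v^p=g+\si\eta\geq0$ to get
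$$
F^q-f^q\geq2gb+2\si\eta b+2mg\eta+(2m\si-\si^2)\eta^2 .
$$
We have $2\int g\eta\,dx=-\|\eta\|_2^2-\cV$. By \eqref{W}, Lemma \ref{elementary}(2) and \eqref{short1}, we also have $2\int gb\,dx\geq(1-o(1))\cI$. Hence
\begin{equation}\label{step3}
\int(F^q-f^q)\,dx\geq(1-o(1))\cI+\int\left(2\si\eta b+\kappa\eta^2\right)dx-2\cV .
\end{equation}

The convex function $\psi(\zeta)=|1+\zeta/p|^p-1-\zeta$ satisfies $\psi''\geq1/e$ on $[-1,\infty)$ if $p\geq2$. So
\begin{equation}\label{psi}
\psi(\zeta)\geq\zeta^2/6\quad\text{for }\zeta\geq-1,\qquad\psi(\zeta)\geq|\zeta|/6\quad\text{for }\zeta\leq-1 .
\end{equation}
Fix $x$ with $U>0$. Let $Z$ and $\zeta$ be the conditional expectations of $|Df/U|^p$ and of $p(Df/U-1)$, given $h\geq-1$. Then
$$
b=\pi_0g(Z-1),\qquad \iota=2\pi_0g^2(Z-1-\zeta),\qquad Z-1-\zeta\geq\psi(\zeta).
$$
With $\zeta^*=\max\{\zeta,-1\}$, we have $0\leq Z-1-\zeta^*\leq Z-1-\zeta$ and $(\zeta^*)^2\leq6(Z-1-\zeta)$. Since $\eta\geq-g$,
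$$
2\si\eta b+\kappa\eta^2\geq-\si\iota+2\si\pi_0g\zeta^*\eta+\kappa\eta^2\geq-\left(\si+\frac{3\pi_0}\kappa\right)\iota .
$$
Where $U=0$, the left-hand side is nonnegative. Thus \eqref{parameters} and \eqref{step3} give
\begin{equation}\label{step3b}
\int(F^q-f^q)\,dx\geq\left(\frac{1-\si}2-o(1)\right)\cI-2\cV .
\end{equation}

\medskip\noindent\emph{Step 4: $\cV$ is small compared with $\cI$.}
Let $i(\ga)=\int\big(I(x,\ga)+I(x,\ga^{-1})\big)\,dx$. We first show that, for $0<|h|\leq1$ and $j\in\mathbb{Z}$,
\begin{equation}\label{powers}
n(\ga^j)^2\leq C\left(|j\de h|+|j\de h|^2\right)i(\ga).
\end{equation}
If $U>V$, then $I=2U^{2p}\psi(pc\tau)$, $U^p-V^p\leq p\tau U^p$ and $U^{2p}-V^{2p}\leq2p\tau U^{2p}$. If $U<V$, we use the reversed pair. By \eqref{psi}, in both cases
$$
\Psi(x):=\min\left\{\frac{(U^p-V^p)^2}{|\de h|^2},\ \frac{|U^{2p}-V^{2p}|}{|\de h|}\right\}\leq C\left(I(x,\ga)+I(x\ga,\ga^{-1})\right).
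$$
We may assume $j\geq1$. Put $g_l=g(x\ga^l)$ and $\Psi_l=\Psi(x\ga^l)$. The interval between $g_0$ and $g_j$ is covered by the intervals between $g_l$ and $g_{l+1}$, $0\leq l<j$. Those for which the first term gives the minimum in $\Psi_l$ have total length at most $|\de h|\,(j\sum_l\Psi_l)^{1/2}$. The union $E\subset[0,\infty)$ of the others satisfies $|E|^2\leq\int_E2y\,dy\leq|\de h|\sum_l\Psi_l$. So
$$
(g_j-g_0)^2\leq2\left(j|\de h|^2+|\de h|\right)\sum_{l=0}^{j-1}\Psi_l ,
$$
and integration proves \eqref{powers}.

Next we show that $\cH\lesssim\de\cI$, a Poincar\'e inequality in the spirit of \cite{BBM}. This is where $d\geq2$ is used. Both $n(\ga)$ and $i(\ga)$ depend only on $h$ and the angle $\vartheta$ between $e_d$ and $Se_d$. Taking for $S$ the rotations of a fixed plane containing $e_d$, we see that $n$ is an even subadditive function of $z=(h,\vartheta)\in\R^2$. With $Q=[\frac12,1]^2$, the averaging argument for \eqref{chain} gives $\cH\lesssim\int_Qn(z)^2\,dz$. By \eqref{powers}, $n(z)^2\leq C\de\,i(2^{-l}z)$ for $z\in Q$ and $l\geq0$. Since $J\lesssim\de^p/(1-s)$, the density of $(h,\vartheta)$ under $P$ is $\gtrsim(1-s)4^l2^{-lp(1-s)}$ on $2^{-l}Q$. These squares do not overlap, so
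$$
\cI\gtrsim\E\left[\ind_{|h|\leq1}\,i(\ga)\right]\gtrsim(1-s)\sum_{l\geq0}2^{-lp(1-s)}\int_Qi(2^{-l}z)\,dz\gtrsim\de^{-1}\cH .
$$

Finally, let $\ell=1/(d+p)$. For $s$ close to $1$ we have $P(|h|\leq\ell)\geq\pi_*/4$, and reversal gives $\E[\ind_{|h|\leq\ell}\,i(\ga)]\leq(1+e)\cI$. So there is $\ga_0=(h_0,S_0)$ with $0<|h_0|\leq1$ and $i(\ga_0)\leq C\cI$. Every $\ga$ can be written as $\ga_0^j\ga_1$, where $|jh_0|\leq|h|$ and the first coordinate of $\ga_1$ lies in $[-1,1]$. By \eqref{powers},
$$
n(\ga)^2\leq C\left(|\de h|+|\de h|^2\right)\cI+2\cH .
$$
Together with the variance bound in \eqref{parameters}, this yields
$$
\cV=\frac12\iint n(\ga^{-1}\ga')^2\,\mu(d\ga)\,\mu(d\ga')\leq\left(Cp^{-1/2}+o(1)\right)\cI .
$$
Hence the right-hand side of \eqref{step3b} is nonnegative if $p$ exceeds an absolute constant and $s$ is close to $1$. This proves that $\de_2\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
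Let $N_\de(f)$ be the $q$-th root of the energy in \eqref{group}. The class of test functions $f$ does not depend on $\de$. For $0\leq\de<\de'<A$ and every $h\in\R$,
$$
\big|e^{-\de'h}-e^{-\de h}\big|=\big|1-e^{-\de'h}\big|-\big|1-e^{-\de h}\big| .
$$
Since $p=1$, the triangle inequality and Minkowski's inequality give
$$
N_{\de'}(f)\leq N_\de(f)+\big(J(\de')-J(\de)\big)\|f\|_q .
$$
Taking the infimum over $\|f\|_q=1$ shows that $J-(\cC^*)^{1/q}$ is nondecreasing on $[0,A)$. It is nonnegative by Lemma \ref{waves}. Negative $\de$ are handled by reflection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $A=d$, $B=sp$ and $\de=d/q-s$. The quantity $T(\de)$ has a positive limit as $q\downarrow p$, tends to infinity as $q\to d/s$, and tends to $0$ as $q\to\infty$. So Theorem \ref{thm1} settles these three ranges. If $p+1\leq q\leq d/s$, then $p+n_{p,q}\leq q$ and $0\leq\de\leq D/q$, so \eqref{CJTZ} applies.

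It remains to consider $q=p+s$ with $s\to0$. With constants depending only on $d$ and $p$, we have $\de\approx1$, $B\approx\ep\approx s$ and $J\approx1/s$, so \eqref{density} holds uniformly in $s$. As in the proof of Theorem \ref{thm1}(2), $\E[h^2c(1+c)]\lesssim s$ and $\Var(hc)\gtrsim s^{-2}$. Hence \eqref{unstable} holds for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Constants may now depend on $q$. By reflection, we may assume that $\ep=A-p\de$ is small. Integrate the inequality $e^{-p\de h}V^p\lesssim|U-e^{-\de h}V|^p+U^p$ against $k$ over $h\leq-1$. For $x\in Q_j$ this gives
$$
\sum_{l\geq2}e^{-\ep l}\|f\|_{L^p(Q_{j-l})}^p\lesssim JF(x)^p+f(x)^p .
$$
Raise both sides to the power $r$, use $(\sum_l y_l)^r\geq\sum_l y_l^r$, and integrate in $x$. We get
$$
\sum_j\|f\|_{L^p(Q_j)}^q\lesssim\ep\left(\cE[u]+\|f\|_q^q\right).
$$
Next apply \eqref{local} with the ball centred at $X$, and bound the averages by Young's convolution inequality. For $0<\rho\leq1$,
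$$
\|f\|_q^q\lesssim\rho^{sq}\,\cE[u]+\rho^{-d(r-1)}\sum_j\|f\|_{L^p(Q_j)}^q .
$$
The choice $\rho^{sq+d(r-1)}=\ep$ gives $\|f\|_q^q\lesssim\ep^\nu\left(\cE[u]+\|f\|_q^q\right)$. For small $\ep$ the last term is absorbed into the left-hand side.
\end{proof}

\end{document}
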